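\documentclass[11pt, reqno]{amsart}
\usepackage{fullpage}
\usepackage{enumitem, amssymb, amsmath, amsthm}
\usepackage{hyperref}
\usepackage{mathpazo}

\numberwithin{equation}{section}
\newtheorem{teoalpha}{Theorem}
\renewcommand{\theteoalpha}{\Alph{teoalpha}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}

\renewcommand{\bar}[1]{{\overline{#1}}}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\chow}{CH}
\DeclareMathOperator{\wc}{WC}

\title{Regular homomorphisms, without the twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X/K$ be a smooth proper variety with a regular homomorphism to an abelian variety $A/K$. Achter, Casalaina-Martin and Vial have shown that a family of cycles on $X$, over a smooth geometrically connected base $T$, gives a morphism from $T$ to a torsor under $A$, and that the class of this torsor is additive in the family. This note gives a shorter proof, with no cocycles and no twisting. A closed point of $T$ stands in for the missing rational point. It yields a $K$-morphism from $T$ to a Weil restriction of $A$, and the torsor is the coset of $A$ in which that morphism lands.
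\end{abstract}

\maketitle

\section{Introduction}

Fix a field $K$ and a separable closure $\bar K$. Varieties over $K$ are geometrically reduced, separated and of finite type, and schemes which parametrize cycles are of finite type. Given a smooth proper variety $X/K$, write $\A^i(X_{\bar K})\subseteq \chow^i(X_{\bar K})$ for the subgroup of algebraically trivial classes.

Let $A/K$ be an abelian variety. Following \cite{ACVtwist}, call a homomorphism $\phi\colon \A^i(X_{\bar K})\to A(\bar K)$ a \emph{regular homomorphism over $K$} if, whenever $T/K$ is a smooth connected variety, $t_0\in T(K)$ and $Z\in\chow^i(T\times X)$, the assignment
\begin{equation}\label{E:regular}
T(\bar K)\longrightarrow A(\bar K),\qquad t\longmapsto \phi(Z_t-Z_{t_0})
\end{equation}
comes from a $K$-morphism $\psi_{(T,t_0,Z)}\colon T\to A$. Examples include the Abel map for divisors, the Albanese map for zero-cycles, and the map to the algebraic representative $\Ab^2_{X/K}$ in codimension two \cite{ACVfunctor}. Such a $\phi$ is Galois-equivariant, and \eqref{E:regular} is also a morphism for pointed families defined over $\bar K$. As in \cite{ACVtwist}, we use these two properties freely; \S\ref{SS:pointed} shows that the proof can do without them.

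When $T$ has no $K$-point, the natural target is a torsor under $A$. Hassett and Tschinkel \cite{HT} obtained such torsors over subfields of $\mathbb C$, by pushing out Albanese torsors to the algebraic intermediate Jacobian. For geometrically rational threefolds, Benoist and Wittenberg \cite{BW} obtained them as components of a Chow scheme. Both works use them to obstruct rationality. Achter, Casalaina-Martin and Vial then proved that any regular homomorphism gives rise to such torsors \cite[Thm.~A]{ACVtwist}.

The purpose of this note is to give a short proof of their theorem. We state it with a uniqueness clause, from which additivity will follow at once.

\begin{teoalpha}\label{T:main}
Suppose that $X/K$ is a smooth proper variety, that $A/K$ is an abelian variety, and that $\phi\colon\A^i(X_{\bar K})\to A(\bar K)$ is a regular homomorphism over $K$.
\begin{enumerate}[label=(\alph*)]
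\item For every smooth geometrically connected scheme $T/K$ and every $Z\in\chow^i(T\times X)$, there are a torsor $A^{(T,Z)}$ under $A$ and a $K$-morphism $u\colon T\to A^{(T,Z)}$ such that
\begin{equation}\label{E:difference}
u(t)-u(t')=\phi(Z_t-Z_{t'})\qquad\text{for all }t,t'\in T(\bar K).
\end{equation}
The pair $(A^{(T,Z)},u)$ is unique up to unique isomorphism. For any $t_0\in T(\bar K)$, taking $u(t_0)$ as origin identifies $A^{(T,Z)}_{\bar K}$ with $A_{\bar K}$, and $u_{\bar K}$ with $\psi_{(T_{\bar K},t_0,Z_{\bar K})}$.
\item Given two such pairs $(T_1,Z_1)$ and $(T_2,Z_2)$, set $Z_1\boxplus Z_2=p_{13}^*Z_1+p_{23}^*Z_2\in\chow^i(T_1\times T_2\times X)$. In the Weil--Ch\^atelet group $\wc(A/K)\cong H^1(K,A)$,
\[
[A^{(T_1,Z_1)}]+[A^{(T_2,Z_2)}]=[A^{(T_1\times T_2,Z_1\boxplus Z_2)}].
\]
\end{enumerate}
\end{teoalpha}

The proof in \cite[\S2.1]{ACVtwist} chooses a geometric base point, verifies a cocycle identity, and twists $A$ by the cocycle. It then checks that $\psi$ is equivariant for the twisted action, that a change of base point gives a coboundary and a compatible isomorphism of twists, and that the cocycles add. We avoid these steps by using all the conjugates of a base point together. They form a closed point $S$ of $T$, and
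\[
t\longmapsto\bigl(s\mapsto\phi(Z_t-Z_s)\bigr)
\]
is a $K$-morphism from $T$ to the abelian variety of functions from $S$ to $A$. Changing $t$ changes this function by a constant. So $T$ lands in a single coset of $A$, and that coset is the torsor.

The ingredients have a history. Describing a torsor by its difference map goes back to Weil \cite{Weil}. Realizing torsors as cosets in a larger abelian variety is Mazur's idea of visibility \cite{CM}, and Agashe and Stein \cite{AS} showed that every given class in $H^1(K,A)$ is visible in a Weil restriction of $A$. Closest to our construction is that of \cite[\S3]{HT}, where the Albanese torsor of a projective variety $T$ is realized as a component of the scheme of morphisms from $T$ to its Albanese variety. Our contribution is to restrict such morphisms to $S$, where they are represented by a Weil restriction, and to use the resulting coset both to construct the torsor and to prove its uniqueness.

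Theorem~\ref{T:main} is proved in \S\ref{SS:torsors}. In \S\ref{S:comparison} we identify the torsor with those of \cite{ACVtwist} and \cite{BW}.

\section{Torsors inside Weil restrictions}

\subsection{Preliminaries}

We use three textbook facts, none of which involves cycles.

\begin{enumerate}[label=(\roman*)]
\item\label{F:points} Let $V/K$ be smooth of finite type, and let $W/K$ be a variety. The closed points of $V$ with separable residue field are dense \cite[\S2.2, Cor.~13]{BLR}. Hence a morphism $V_{\bar K}\to W_{\bar K}$ is determined by its values on $\bar K$-points, and it is defined over $K$ if it is Galois-equivariant on them.

\item\label{F:weil} Let $S/K$ be finite \'etale and nonempty, and let $V/K$ be a quasi-projective variety. The functor $U\mapsto\Hom_K(U\times S,V)$ is represented by a variety $V^S$, the Weil restriction \cite[\S7.6, Thm.~4]{BLR}. Over $\bar K$ it is the product of copies of $V$ indexed by $S(\bar K)$, so its $\bar K$-points are the functions $S(\bar K)\to V(\bar K)$. In particular, $A^S$ is an abelian variety which contains $A$ as the constant functions.

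\item\label{F:quotient} If $A$ is an abelian subvariety of an abelian variety $B/K$, then the quotient $B/A$ exists, and the fiber of $B\to B/A$ over any $K$-point is a torsor under $A$ \cite[Exp.~VI$_{\mathrm A}$, Thm.~3.2]{SGA3}.
\end{enumerate}

Recall also that a torsor $P$ under $A$ has a difference morphism $P\times P\to A$, and that an $A$-equivariant morphism of torsors is an isomorphism. The sum $[P_1]+[P_2]$ in $\wc(A/K)$ is the class of the contracted product $P_1\wedge P_2$, which comes with a $K$-morphism $m\colon P_1\times P_2\to P_1\wedge P_2$ that is $A$-equivariant in each variable.

\subsection{Torsors}\label{SS:torsors}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Choose a closed point $S\subseteq T$ with separable residue field. The function
\begin{equation}\label{E:g}
g\colon T(\bar K)\times S(\bar K)\longrightarrow A(\bar K),\qquad (t,s)\longmapsto\phi(Z_t-Z_s)
\end{equation}
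is a morphism in $t$ for each of the finitely many $s$, and it is Galois-equivariant because $\phi$ is. By \ref{F:points}, it is a $K$-morphism $T\times S\to A$.

\emph{Existence.} View $g$ as a $K$-morphism $u\colon T\to A^S$. For $t,t'\in T(\bar K)$, the difference $u(t)-u(t')$ is the constant function
\[
s\longmapsto\phi(Z_t-Z_s)-\phi(Z_{t'}-Z_s)=\phi(Z_t-Z_{t'}).
\]
Thus the $K$-morphism $T\to A^S\to A^S/A$ is constant, and its value, being Galois-invariant, is a $K$-point. Let $A^{(T,Z)}\subseteq A^S$ be the fiber over this point. It is a torsor under $A$ through which $u$ factors, and we have just verified \eqref{E:difference}. Setting $t'=t_0$ there gives the last assertion of (a).

\emph{Uniqueness.} Suppose that $Q$ is a torsor under $A$ and that $v\colon T\to Q$ is a $K$-morphism satisfying \eqref{E:difference}. The $K$-morphism
\[
\iota\colon Q\longrightarrow A^S,\qquad x\longmapsto\bigl(s\mapsto x-v(s)\bigr)
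\]
is $A$-equivariant, and $\iota\circ v=u$ by \eqref{E:difference}. It therefore maps $Q$ isomorphically onto the coset $A^{(T,Z)}$. A morphism of torsors is determined by the image of one $\bar K$-point, so $\iota$ is the only one which carries $v$ to $u$.

\emph{Additivity.} Let $u_j\colon T_j\to P_j=A^{(T_j,Z_j)}$ be as in (a), and put
\[
v=m\circ(u_1\times u_2)\colon T_1\times T_2\longrightarrow P_1\wedge P_2.
\]
Then $v(t_1,t_2)-v(t_1',t_2')=\sum_j\phi\bigl((Z_j)_{t_j}-(Z_j)_{t_j'}\bigr)$, which is \eqref{E:difference} for $Z_1\boxplus Z_2$. By uniqueness, $P_1\wedge P_2\cong A^{(T_1\times T_2,Z_1\boxplus Z_2)}$.
\end{proof}

\subsection{Using only pointed varieties}\label{SS:pointed}

Galois-equivariance of $\phi$ and its regularity over $\bar K$ entered only in the first paragraph of the proof, to see that \eqref{E:g} is a $K$-morphism. A reader who grants these properties, as \cite{ACVtwist} does, may skip this subsection. For completeness, we obtain that morphism from the definition with $K$-pointed varieties alone. The device of summing a family over its conjugates is standard; see, e.g., \cite[\S4.2]{HT}.

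\begin{lem}
Assume only that $\phi$ is a homomorphism for which \eqref{E:regular} is a $K$-morphism for all smooth connected $K$-pointed varieties. For $(T,Z)$ as in Theorem~\ref{T:main}, there is a closed point $S\subseteq T$ with separable residue field such that \eqref{E:g} is a $K$-morphism $T\times S\to A$.
\end{lem}

\begin{proof}
Cover the irreducible scheme $T$ by finitely many nonempty affine opens, and choose $S$ in their intersection. It is enough to construct $g$ over each of these opens, since the resulting morphisms glue by \ref{F:points}. So assume that $T$ is affine.

By \ref{F:weil}, $W=T^S$ is a smooth geometrically connected variety, and the inclusion $S\subseteq T$ is a point $w_0\in W(K)$. Pull $Z$ back along the evaluation map $W\times S\to T$, and push it forward along the finite \'etale projection $W\times S\to W$. The resulting class $Y\in\chow^i(W\times X)$ has fibers $Y_w=\sum_{s\in S(\bar K)}Z_{w(s)}$.

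The diagonal of $S\times S$ is open and closed. Hence there is a $K$-morphism $T\times S\times S\to T$ sending $(t,s,s')$ to $t$ if $s'=s$, and to $s'$ otherwise. View it as a $K$-morphism $j\colon T\times S\to W$. Then $Y_{j(t,s)}-Y_{w_0}=Z_t-Z_s$, and so $g=\psi_{(W,w_0,Y)}\circ j$.
\end{proof}

The rest of the proof in \S\ref{SS:torsors} uses only that $\phi$ is a homomorphism. In particular, it produces $\psi_{(T_{\bar K},t_0,Z_{\bar K})}$ as the morphism $u_{\bar K}-u(t_0)$.

\section{Comparison with earlier constructions}\label{S:comparison}

\subsection{The twisted torsor}

The class in $H^1(K,A)$ of a torsor with a $\bar K$-point $x$ is represented by $\sigma\mapsto x^\sigma-x$. For $x=u(t_0)$, equation \eqref{E:difference} gives
\[
u(t_0)^\sigma-u(t_0)=u(t_0^\sigma)-u(t_0)=\phi(Z_{t_0^\sigma}-Z_{t_0}).
\]
This is the cocycle by which $A$ is twisted in \cite[\S2.1]{ACVtwist}, so the two constructions give the same torsor.

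\subsection{The Chow scheme}

The uniqueness clause also recognizes $A^{(T,Z)}$ inside other group schemes.

\begin{cor}\label{C:component}
In the setting of Theorem~\ref{T:main}(a), let $G/K$ be a commutative group scheme, locally of finite type, with identity component $A$. Suppose that a $K$-morphism $\chi\colon T\to G$ satisfies $\chi(t)-\chi(t')=\phi(Z_t-Z_{t'})$ for all $t,t'\in T(\bar K)$. Then there is a unique isomorphism of torsors from $A^{(T,Z)}$ to the component of $G$ containing $\chi(T)$ which carries $u$ to $\chi$.
\end{cor}

\begin{proof}
Since $T$ is geometrically connected, it maps to a $K$-point of the \'etale group scheme $G/A$. The fiber over that point is the component in question, and is a torsor under $A$. Now apply uniqueness.
\end{proof}

For example, let $X$ be a smooth projective geometrically rational threefold over a perfect field, and let $G=\mathbf{CH}^2_{X/K}$ be its Chow scheme. By \cite[Thm.~3.1]{BW}, one has $G(\bar K)=\chow^2(X_{\bar K})$, the identity component of $G$ is $\Ab^2_{X/K}$, and the induced map $\A^2(X_{\bar K})\to\Ab^2_{X/K}(\bar K)$ is the universal regular homomorphism. The classifying morphism of a family $Z$ sends $t$ to $Z_t$, so Corollary~\ref{C:component} applies. This recovers the comparison of \cite[\S3.2]{ACVtwist}, without the miniversal cycles and Albanese torsors used there.

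\end{document}
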